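\documentclass[a4paper,runningheads]{llncs}

\usepackage{amsmath,amssymb,stmaryrd,enumerate,tikz}
\usetikzlibrary{arrows,automata}

\newcommand*\sem[1]{\llbracket #1\rrbracket}
\newcommand*\tto[1]{\xrightarrow{#1}}
\newcommand*\pc{\mathbin{\|}}
\newcommand*\one{\mathbf 1}
\newcommand*\nil{\mathbf 0}
\newcommand*\Ty{\mathbb T}
\DeclareMathOperator\tp{tp}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\val{val}
\newcommand*\Bad{\mathit{Bad}}
\newcommand*\Plain{\mathit{Plain}}
\newcommand*\All{\mathit{All}}
\newcommand*\pass{\mathit{pass}}
\newcommand*\take{\mathit{take}}
\newcommand*\see{\mathit{see}}

\title{Exact Composition and Quotient in Specification Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  Composition of modal specifications loses information, so that true
  statements about all implementations of a design may fail to follow
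  from the specifications of its components. We investigate whether any
  formalism can avoid this loss. For bisimilarity, and for every
  congruence down to ready-trace equivalence, we prove that no theory
  which can describe each finite system and has decidable satisfaction
  admits both an exact composition and an exact quotient. A decidable
  theory containing the modal transition systems admits neither: it is
  undecidable whether all composites of implementations of two modal
  transition systems implement a third.

  On the positive side, we construct a decidable theory for bisimilarity
  with all Boolean connectives and an exact quotient. For trace, failure,
  readiness and simulation equivalence, both operations can be exact.
  Finally, for bounded weights and a capped discounted distance, all
  weighted modal transition systems embed into a theory in which
  composition and quotient are exact, conjunction is a greatest lower
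  bound, and refinement distances are computable to any precision.
\end{abstract}

\section{Introduction}

Compositional design promises that a system can be verified before its
components have been built. Each component is represented by a
specification, which stands for the set of its acceptable
implementations, and conclusions about the system are drawn from these
specifications alone. A \emph{specification theory} supplies the
operations for doing so. \emph{Conjunction} merges requirements on one
component. \emph{Structural composition} turns specifications of
components into a specification of the system. \emph{Quotient} computes
what a missing component has to satisfy for the system to meet a given
requirement. The search for formalisms which are at once expressive,
compositional and decidable goes back at least to Larsen~\cite{Lar90}.

The standard candidates are modal transition systems~\cite{LT88}, which
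distinguish required from optional transitions, and their extensions.
Bauer et al.~\cite{WMTS} add weights and replace refinement by a
distance. In these theories composition is sound, but it forgets that
components make their choices independently.

Figure~\ref{fi:ex} gives an example. After checking an order, a warehouse
may block shipping and a bank may block billing. Whichever
implementations are composed, one of three things holds after an order:
every check leaves shipping possible, every check leaves billing
possible, or some check blocks both. This property is itself a modal
transition system. Yet it does not follow from the usual composition of
the two specifications, which admits the implementation
$\mathit{order}.(\mathit{check}.\mathit{ship}+\mathit{check}.\mathit{bill})$.

\begin{figure}[tp]
  \centering
  \begin{tikzpicture}[->,>=stealth',shorten >=1pt,initial text=,
      scale=.85,transform shape]
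    \tikzstyle{every state}=[inner sep=.5mm,minimum size=5mm]
    \foreach \n/\x/\u/\v in
      {w/0/densely dashed/solid,b/7/solid/densely dashed} {
      \node[state,initial] (\n0) at (\x,0) {};
      \node[state] (\n1) at (\x+1.7,0) {};
      \node[state] (\n2) at (\x+3.4,0) {};
      \node[state] (\n3) at (\x+5.1,0) {};
      \path (\n0) edge node[above] {order} (\n1);
      \path (\n1) edge node[above] {check} (\n2);
      \path (\n2) edge[\u,bend left] node[above] {ship} (\n3);
      \path (\n2) edge[\v,bend right] node[below] {bill} (\n3);
    }
  \end{tikzpicture}
  \caption{Specifications of a warehouse (left) and a bank (right).
    Dashed transitions are optional.}
  \label{fi:ex}
\end{figure}

Call a composition \emph{exact} if its implementations are precisely the
composites of implementations. Call a quotient $S/T$ exact if its
implementations are precisely those which satisfy $S$ when composed with
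any implementation of $T$. Either operation would make compositional
reasoning complete. The subject of this paper is whether they can be had,
if necessary in a formalism quite unlike modal transition systems.

Our first result is that the two operations exclude each other
(Theorem~\ref{th:nogo}). It assumes nothing about the syntax of
specifications, except that each finite system can be specified up to
equivalence. It holds for bisimilarity and for every congruence between
bisimilarity and ready-trace equivalence, and it makes even satisfaction
by a one-state system undecidable.

Our second result concerns modal transition systems themselves. Deciding
whether all implementations of one such system implement another is
EXPTIME-complete~\cite{BKLS12}. We show that the same question for the
composites of two systems is undecidable (Theorem~\ref{th:mts}). Thus
every effective, sound proof system for compositional reasoning about
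modal specifications is incomplete.

Exactness is nevertheless attainable. We introduce \emph{local
specifications}, a decidable theory for bisimilarity which has all
Boolean connectives and an exact quotient, and which contains all finite
implementations and all deterministic modal transition systems
(Theorem~\ref{th:local}). For trace, failure, readiness and simulation
equivalence we obtain both operations (Theorem~\ref{th:coarse}). The
boundary therefore runs between readiness and ready traces, and between
simulation and ready simulation.

Lastly we return to distances. It is argued in~\cite{WMTS} that
quantitative theories pay for their robustness by losing the universal
property of conjunction. We show that the balance can be reversed. With
bounded weights and a capped distance there is a quantitative theory
which has a proper conjunction together with the two operations that no
Boolean theory can combine (Theorem~\ref{th:quant}).

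\paragraph{Related work.}

Quotients by a single implementation go back to equation
solving~\cite{LX90} and partial model checking~\cite{And95}. Quotients of
deterministic specifications are constructed in~\cite{Rac08}. For
nondeterministic specifications, the theory of~\cite{BDFKL13} and its
quantitative version~\cite{FKLT14} have a quotient which is adjoint to a
syntactic composition. That composition of modal specifications is
inexact is known, see~\cite{BCK11}, and the question of making it exact
is raised in the taxonomy of Fahrenberg and Legay~\cite{FL20} under the
name of precise compositionality. Theories for equivalences other than
bisimilarity are developed in~\cite{FL16}, and operations on arbitrary
sets of components are studied in~\cite{IBSS21}.

The closest negative result we know is the undecidability of spatial
logics with a composition connective and its adjunct~\cite{CL06}. Those
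logics have Boolean connectives and observe the parallel structure of
terms. Theorem~\ref{th:nogo} uses no connectives and concerns behavior
only. The cross-examination of two parties in Section~\ref{se:mts} is the
method of~\cite{PR79,PR90}; the new difficulty is that modal transition
systems have no disjunction. Section~\ref{se:local} uses a well-known
characterization of bisimilarity with a finite system~\cite{JKM01}. The
operations of Section~\ref{se:quant} are Day's convolution~\cite{Day70}
on Lawvere's completion of a metric space~\cite{Law73}.

\paragraph{Structure of the paper.}

Section~\ref{se:theories} defines specification theories and exact
operations. Sections~\ref{se:nogo} and~\ref{se:mts} prove the two
impossibility results. Section~\ref{se:local} constructs the Boolean
theories and Section~\ref{se:quant} the quantitative one.

\section{Specification Theories and Exact Operations}
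\label{se:theories}

Weights play no role before Section~\ref{se:quant}. Let $\Sigma$ be a
finite set of actions. An \emph{implementation} is a finitely branching
labeled transition system over $\Sigma$ with an initial state. We
identify a state with the implementation started in it. A state
\emph{offers} $a$ if it has an $a$-transition and \emph{refuses} $a$
otherwise. Its \emph{ready set} consists of the actions it offers. We
write implementations as terms with prefixing, sum, guarded recursion and
deadlock $\nil$, and abbreviate $a.\nil$ to $a$.

Composition is synchronous, as in~\cite{WMTS}: $x\pc y\tto a x'\pc y'$ if
and only if $x\tto a x'$ and $y\tto a y'$. Up to bisimilarity $\sim$ it
is associative and commutative. Its unit $\one$ has one state with a loop
for each action.

A \emph{modal transition system} (MTS) has \emph{may} and \emph{must}
transitions, every must transition being also a may transition. A
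\emph{modal refinement} from an implementation to an MTS is a relation on
their states such that, whenever $x$ is related to $s$,
\begin{itemize}
\item each $x\tto a x'$ is matched by a may transition from $s$ under $a$
  to a state related to $x'$, and
\item each must transition from $s$ under $a$ to $s'$ is matched by some
  $x\tto a x'$ with $x'$ related to $s'$.
\end{itemize}
We say that $x$ \emph{refines} $s$ if some modal refinement relates them,
and write $\sem S$ for the set of implementations refining the initial
state of $S$. The MTS $\top$ has one state with a may loop for each
action.

A \emph{semantics} is an equivalence $\approx$ on implementations which
contains $\sim$ and is a congruence for $\pc$. We write $[X]$ for the
class of $X$. The \emph{ready trace} of a finite path from the initial
state lists its actions together with the ready sets of all its states.
Implementations are \emph{ready-trace equivalent} if they have the same
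ready traces. Recording only the actions gives \emph{trace equivalence}.
Recording the actions and the last ready set gives \emph{readiness
equivalence}, and recording the actions and any set of actions refused by
the last state gives \emph{failure equivalence}. These are all semantics,
as are simulation, ready simulation and 2-nested simulation equivalence.
The last two are contained in ready-trace equivalence,
see~\cite{Gla01}.

For $\approx$-closed sets $\mathcal A$, $\mathcal B$ of implementations,
let
\begin{align*}
  \mathcal A\pc\mathcal B &=\{Z\mid Z\approx X\pc Y\text{ for some }
  X\in\mathcal A,\ Y\in\mathcal B\},\\
  \mathcal A/\mathcal B &=\{X\mid X\pc Y\in\mathcal A\text{ for all }
  Y\in\mathcal B\}.
\end{align*}
Directly from the definitions,
\begin{equation}
  \label{eq:adj}
  \mathcal A\pc\mathcal B\subseteq\mathcal C\iff
  \mathcal A\subseteq\mathcal C/\mathcal B,
  \qquad\qquad
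  \mathcal A\subseteq\mathcal B\iff\one\in\mathcal B/\mathcal A.
\end{equation}

\begin{definition}
  A \emph{specification theory} for $\approx$ is a set of finite
  descriptions $S$, each denoting a $\approx$-closed set $\sem S$ of
  implementations, with an algorithm which maps every finite
  implementation $P$ to a description of $[P]$.

  It has \emph{exact composition} if a description of $\sem S\pc\sem T$
  can be computed from $S$ and $T$, and \emph{exact quotient} if the same
  holds for $\sem S/\sem T$. \emph{Satisfaction} is the problem whether
  $P\in\sem S$ for finite $P$, and \emph{thorough refinement} is the
  problem whether $\sem S\subseteq\sem T$. The theory is \emph{decidable}
  if thorough refinement, and hence satisfaction, is decidable.
\end{definition}

Both negative results start from the following form of the halting
problem. A relation on binary words of equal length is \emph{regular} if
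a finite automaton over $\{0,1\}^2$ accepts it.

\begin{lemma}
  \label{le:E}
  From a Turing machine $\mathcal M$ one can compute a regular,
  length-preserving partial function $E$ on nonempty binary words such
  that
  \begin{itemize}
  \item if $\mathcal M$ halts on the empty tape, then some word $0^n$
    lies on an $E$-cycle;
  \item otherwise there is no infinite $E$-path.
  \end{itemize}
\end{lemma}

\begin{proof}
  Consider configurations confined to $\ell\ge1$ cells of a one-way tape,
  with a unary clock of value at most $\ell$ on a second track. Code each
  cell by a nonzero binary block of fixed length. The function $E$
  performs one step and increases the clock, provided that both fit into
  the $\ell$ cells. It maps halting configurations to the all-zero word,
  and the all-zero word of $\ell$ blocks to the initial configuration
  with clock $0$. This relation is regular.

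  If $\mathcal M$ halts, a large $\ell$ gives the required cycle. On an
  infinite path the clock must be reset infinitely often, and between two
  resets the path follows a halting computation from the initial
  configuration. \qed
\end{proof}

\section{Incompatibility of Exact Composition and Quotient}
\label{se:nogo}

In this section $\approx$ is any semantics contained in ready-trace
equivalence, and $\Sigma$ has at least eleven actions.

\begin{theorem}
  \label{th:nogo}
  Consider any specification theory for $\approx$.
  \begin{enumerate}[(i)]
  \item If descriptions of $[P]\pc\sem S$ and $\sem S/[P]$ can be
    computed from $S$ and a finite implementation $P$, then thorough
    refinement is undecidable.
  \item If the theory has exact composition and exact quotient, then it
    is undecidable whether $\one$ satisfies a given specification.
  \end{enumerate}
\end{theorem}

We use the actions $s,a,c,e,f,g,h$ and $p_{i\gamma}$ for $i\in\{1,2\}$,
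$\gamma\in\{0,1\}$. An implementation will store pairs of words along its
$a$-paths, showing the letter $\gamma$ on \emph{track} $i$ by offering
$p_{i\gamma}$. Put $L_i=p_{i0}+p_{i1}$ and define four fixed
implementations $C$, $P$, $G$, $D$:
\begin{align*}
  C&=s.(g+h+C'), & C'&=a.(L_1+L_2+C')+c.e+c.f,\\
  P&=s.(g+h+P_1)+s.(g+h+P_2), & P_i&=a.(L_i+P_i)+c.e,\\
  G&=s.(g+G')+s.(h+G'), & G'&=a.(L_1+L_2+G')+c.e,\\
  D&=s.D', & D'&=a.D'+c.e.
\end{align*}
Let $E$ be as in Lemma~\ref{le:E}. Take a complete deterministic
automaton over $\{0,1\}^2$, with transition function $\delta$, which
accepts $E$ from a state $q_g$ and the identity on nonempty words from a
state $q_h$. Define
\begin{gather*}
  T_q=\sum_{\alpha,\beta}a.(p_{1\alpha}+p_{2\beta}+T_{\delta(q,\alpha,\beta)})
  +c.(e+f)+
  \begin{cases}
    c.e&\text{if $q$ is accepting,}\\
    \nil&\text{otherwise,}
  \end{cases}\\
  T=s.(g+T_{q_g})+s.(h+T_{q_h}),\qquad R=C\pc T.
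\end{gather*}
We show that the following statement holds if and only if $\mathcal M$
does not halt:
\begin{equation}
  \label{eq:star}
  \text{for all $W$, $Z$:}\quad
  C\pc W\approx R\ \text{ and }\ G\pc Z\approx P\pc W
  \ \implies\ D\pc Z\approx D.
\end{equation}
The first premise lets $W$ differ from $T$ by \emph{marks}, that is,
$c$-successors refusing $e$. They can go unnoticed only at accepting
states, because the choice $c.e+c.f$ in $C'$ conceals whether a state
refuses $e$ or refuses $f$. The second premise makes the marks below $g$
and those below $h$ agree on each track separately. The conclusion says
that there are no marks.

\begin{lemma}
  \label{le:cycle}
  If $E$ has a cycle, then~\eqref{eq:star} fails.
\end{lemma}

\begin{proof}
  Let $U$ be the set of words on the cycle, so that $E(U)=U$. For a pair
  $(u,v)$ accepted from $q$, add one marked path to $T_q$ by
  \begin{align*}
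    T_q(\varepsilon,\varepsilon)&=T_q+c.f,\\
    T_q(\alpha u,\beta v)&=T_q+a.\big(p_{1\alpha}+p_{2\beta}
    +T_{\delta(q,\alpha,\beta)}(u,v)\big).
  \end{align*}
  Put
  \[
    W=T+\sum_{u\in U}s.\big(g+T_{q_g}(u,E(u))\big)
    +\sum_{u\in U}s.\big(h+T_{q_h}(u,u)\big).
  \]
  We have $C'\pc T_q(u,v)\sim C'\pc T_q$ by induction on $|u|$. For empty
  $u$ the state $q$ is accepting, and the $c$-successors on both sides
  are $e$, $f$ and $\nil$. Otherwise the additional $a$-successor is
  bisimilar to an existing one. Hence $C\pc W\sim R$.

  Next let $H_i=a.(p_{i0}+H_i)+a.(p_{i1}+H_i)+c.e$, and
  \[
    H_i(\varepsilon)=H_i+c.\nil,\qquad
    H_i(\gamma u)=H_i+a.(p_{i\gamma}+H_i(u)).
  \]
  Then $P_i\pc T_q\sim H_i$ for every $q$. By induction,
  $P_1\pc T_q(u,v)\sim H_1(u)$ and $P_2\pc T_q(u,v)\sim H_2(v)$. Let
  $\mathcal H$ consist of all $H_i$ and $H_i(u)$ for $i\in\{1,2\}$,
  $u\in U$. Since $E(U)=U$,
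  \[
    P\pc W\sim\sum_{H\in\mathcal H}\big(s.(g+H)+s.(h+H)\big).
  \]
  As $G'\pc H\sim H$ for $H\in\mathcal H$, this is bisimilar to $G\pc Z$
  for $Z=\sum_{H\in\mathcal H}s.(g+h+H)$.

  Both premises thus hold. But $D\pc Z$ has a path labeled $sa^nc$ to a
  state refusing $e$, where $n$ is the length of the words in $U$, and
  $D$ has no such path. \qed
\end{proof}

\begin{lemma}
  \label{le:nocycle}
  If there is no infinite $E$-path, then~\eqref{eq:star} holds.
\end{lemma}

\begin{proof}
  Assume the premises. They remain true for ready-trace equivalence.
  Comparing $C\pc W$ with $R$ shows that $W$ offers $s$, and that on
  every path
  \[
    W\tto s x_0\tto a x_1\tto a\cdots\tto a x_n
  \]
  each $x_j$ offers $a$ and $c$, the state $x_0$ offers exactly one
  $t\in\{g,h\}$, and each $x_j$ with $j\ge1$ shows exactly one letter on
  each track. So the path has a \emph{type} $t$ and spells a pair
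  $(u,v)$. Call it \emph{marked} if $x_n$ has a $c$-successor refusing
  $e$.

  A marked path, combined with the summand $c.e$ of $C'$, gives a ready
  trace of $C\pc W$ which displays $t,u,v$ and ends with $c$ and the
  empty ready set. In $R$ this is possible only if $(u,v)$ is accepted
  from $q_t$. Hence marked paths are nonempty, those of type $g$ have
  $v=E(u)$, and those of type $h$ have $u=v$.

  We claim that if a marked path of type $t$ spells $w$ on track $i$,
  then so does a marked path of the other type $t'$. Combine the given
  path with the summand of $P$ containing $P_i$. The resulting ready
  trace of $P\pc W$ displays $t$, then $w$ on track $i$, and ends with
  $c$ and the empty ready set. It is also realized by a path of $G$
  together with a path of $Z$, and the path of $G$ starts with
  $s.(t+G')$. Replace this first step by $s.(t'+G')$. Only the ready set
  after $s$ changes, and it no longer contains $t$. The new ready trace
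  again belongs to $P\pc W$. It is realized by a marked path of $W$ of
  type $t'$, and since it displays letters of track $i$, this path spells
  $w$ on track $i$. The claim follows.

  Suppose that a marked path exists. By the claim there is one of type
  $g$, spelling some $(u,v)\in E$. The claim for track $2$ gives a marked
  path of type $h$ spelling $(v,v)$. The claim for track $1$ then gives
  one of type $g$ spelling some $(v,v')\in E$. Continuing in this way
  produces an infinite $E$-path, a contradiction.

  So every state of $W$ reached by a word $sa^nc$ offers $e$, and
  therefore $D\pc W\sim D$. Since $D\pc G\sim D\sim D\pc P$,
  \[
    D\pc Z\sim D\pc G\pc Z\approx D\pc P\pc W\sim D\pc W\sim D.
    \tag*{\qed}
  \]
\end{proof}

\begin{proof}[of Theorem~\ref{th:nogo}]
  As $\approx$ is a congruence, statement~\eqref{eq:star} is the
  inclusion
  \[
    \big([P]\pc([R]/[C])\big)/[G]\ \subseteq\ [D]/[D].
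  \]
  Under the hypothesis of (i), descriptions of both sides can be computed
  from $\mathcal M$. By Lemmas~\ref{le:E}--\ref{le:nocycle}, the
  inclusion holds if and only if $\mathcal M$ does not halt. Part (ii)
  follows by~\eqref{eq:adj}. \qed
\end{proof}

Part (i) asks only for quotients by single implementations, which
existing theories such as~\cite{BDFKL13} provide. Note also that
Lemma~\ref{le:cycle} produces finite witnesses, while
Lemma~\ref{le:nocycle} assumes nothing about $W$ and $Z$. The theorem
therefore remains true if implementations are required to be finite, or
allowed to branch infinitely. The same applies to the next theorem.

\section{Compositional Verification of Modal Transition Systems}
\label{se:mts}

We now work modulo bisimilarity, again with at least eleven actions. Once
MTS are part of a theory, each of the two operations is already too much.

\begin{theorem}
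  \label{th:mts}
  There are fixed finite MTS $S_1$, $S_2$ such that the set of finite MTS
  $S$ with $\sem{S_1}\pc\sem{S_2}\subseteq\sem S$ is not recursively
  enumerable.
\end{theorem}

Each component will hold a table of values indexed by binary words, and
$S$ will say that looking up one word in each table can reveal an error.
The obstacle is that an MTS can choose between continuations only while
answering a transition of the implementation. That transition is selected
by an opponent who sees both components, and who could use it to exchange
the tables during a look-up. We let $S$ select every second such
transition itself, and prove that this suffices to undo any exchange.

We use the actions $a$, $b$, $p_{i\gamma}$, $e_i$, $f_i$ for
$i\in\{1,2\}$, $\gamma\in\{0,1\}$. Let $j=3-i$. The MTS $S_i$ has an
initial state, states $n$, $n_0$, $n_1$ and a deadlock state, with the
following transitions:
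\begin{itemize}
\item the initial state has a must $b$-transition to $n$;
\item $n$ has must $a$-transitions to $n_0$ and $n_1$, must transitions
  under $e_j$, $f_j$ to deadlock, and may transitions under $e_i$, $f_i$
  to deadlock;
\item $n_\gamma$ has a must $b$-transition to $n$, and must transitions
  under $p_{i\gamma}$, $p_{j0}$, $p_{j1}$ to deadlock.
\end{itemize}
In an implementation of $S_i$, a \emph{node} is a state refining $n$, and
a \emph{$\gamma$-branch} is a state refining $n_\gamma$. The \emph{value}
$\val(x)\subseteq\{e,f\}$ of a node records which of $e_i$, $f_i$ it
offers. A value is \emph{marked} if it contains $e$. The composition of
two nodes displays both values, and the composition of two branches
displays both letters.

Let $E$ be as in Lemma~\ref{le:E}. Take a complete deterministic
automaton over $\{0,1\}^2$ with initial state $q_0$ and transition
function $\delta$, and attach to each state $q$ a set $\Bad(q)$ of pairs
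of values, as follows. For $q=\delta(q_0,u,v)$, a pair is bad if exactly
one value is empty, or if both are nonempty and
\begin{enumerate}[(a)]
\item $u\in0^*$ and the first value is unmarked, or
\item the first value is marked and $E(u)$ is undefined, or
\item the first value is marked, $v=E(u)$, and the second is unmarked.
\end{enumerate}
Such an automaton is computable because all conditions on $(u,v)$ are
regular. Add a state $q_=$ with $\delta(q_=,\gamma,\gamma)=q_=$ and no
other transitions, whose bad pairs are the pairs of different values.

We describe $S$ by modal equations. Let $\see(\nu,\nu')$ be the
conjunction of literals over $e_1,f_1,e_2,f_2$ which says that the two
displayed values are $\nu$ and $\nu'$. Whenever
$q'=\delta(q,\alpha,\beta)$ is defined, and for each $\phi\in\Plain(q')$,
put
\begin{align*}
  \pass_{q,\alpha,\beta}&=\see(\emptyset,\emptyset)\wedge
  \langle a\rangle\big(p_{1\alpha}\wedge p_{2\beta}\wedge
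  [b]\textstyle\bigvee\All(q')\big),\\
  \take_{q,\alpha,\beta,\phi}&=\see(\emptyset,\emptyset)\wedge
  \langle a\rangle\big(p_{1\alpha}\wedge p_{2\beta}\wedge
  \langle b\rangle\phi\big).
\end{align*}
Here $\Plain(q)$ consists of all $\see(\nu,\nu')$ with
$(\nu,\nu')\in\Bad(q)$ and all $\pass_{q,\alpha,\beta}$, and $\All(q)$
additionally contains all $\take_{q,\alpha,\beta,\phi}$. The initial
state of $S$ is
\[
  [b]\textstyle\bigvee\big(\All(q_0)\cup\All(q_=)\big).
\]
These equations define a finite MTS. A conjunct $\langle a\rangle\phi$
gives a must $a$-transition to $\phi$ and a may $a$-transition to $\top$.
A conjunct $[b]\bigvee\Phi$ gives may $b$-transitions to the members of
$\Phi$ only. A literal $p$ stands for $\langle p\rangle\top$, and
$\neg p$ for the absence of $p$-transitions. Each action not mentioned in
a state has a may transition to $\top$.

\begin{lemma}
  \label{le:mts1}
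  If some $0^n$ lies on an $E$-cycle, then
  $\sem{S_1}\pc\sem{S_2}\not\subseteq\sem S$.
\end{lemma}

\begin{proof}
  Let $U$ be the set of words on the cycle. In both components take as
  nodes the words of length at most $n$, with $\varepsilon$ as the only
  $b$-successor of the initial state. A shorter word $u$ has the empty
  value, and for each $\gamma$ one $\gamma$-branch, whose only
  $b$-successor is $u\gamma$. A word of length $n$ has value $\{e\}$ if
  it is in $U$ and $\{f\}$ otherwise, and its branches lead back to
  itself.

  For $|u|=|v|$, the state $u\pc v$ refines no member of
  $\All(\delta(q_0,u,v))$, and $u\pc u$ refines no member of $\All(q_=)$.
  This follows by downward induction on $|u|$. At length $n$ the values
  are nonempty and not bad. At smaller lengths $(\emptyset,\emptyset)$ is
  not bad, and both $\pass$ and $\take$ would require a pair of longer
  words to refine a state excluded by the induction hypothesis. The case
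  $u=v=\varepsilon$ shows that the composite does not refine $S$. \qed
\end{proof}

For the converse, fix $X\in\sem{S_1}$ and $Y\in\sem{S_2}$. For each node
$x$ of either component and each $\gamma$, fix a $\gamma$-branch among
the $a$-successors of $x$, and let $N(x,\gamma)$ be the nonempty set of
its $b$-successors. For nodes $x$ of $X$ and $y$ of $Y$, write
$x\bowtie y$ if $x\pc y$ refines no member of $\All(q_=)$, and
$x\smile y$ if it refines no member of $\Plain(q_=)$. Thus $\bowtie$
implies $\smile$, and $x\smile y$ implies $\val(x)=\val(y)$. If this
value is empty, the definitions of $\pass$ and $\take$ give, for each
$\gamma$:
\begin{align}
  x\smile y&\implies x'\bowtie y'\text{ for some }
  (x',y')\in N(x,\gamma)\times N(y,\gamma),\label{eq:some}\\
  x\bowtie y&\implies x'\smile y'\text{ for all }
  (x',y')\in N(x,\gamma)\times N(y,\gamma).\label{eq:all}
\end{align}

A \emph{table} is a finite binary tree with nonempty values at its
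leaves: either a nonempty value, or a pair $\tau=(\tau_0,\tau_1)$ of
tables. We write $\tau_u$ for the subtree at position $u$ and $\tau(u)$
for the value there, which is $\emptyset$ at inner positions.

A pair $x\bowtie y$ \emph{has} the table $\tau$ if
$\val(x)=\tau(\varepsilon)$ and, in case $\tau$ is not a leaf, for each
$\gamma$ some $\bowtie$-related pair in $N(x,\gamma)\times N(y,\gamma)$
has $\tau_\gamma$. A node has $\tau$ if it belongs to some pair which has
$\tau$. From~\eqref{eq:all} we obtain the following, and symmetrically
for nodes of $Y$:
\begin{equation}
  \label{eq:dagger}
  \begin{gathered}
    \text{if $x$ has $(\tau_0,\tau_1)$ and $x'\in N(x,\gamma)$,}\\
    \text{then $x'\smile z$ for some node $z$ which has $\tau_\gamma$.}
  \end{gathered}
\end{equation}

\begin{lemma}
  \label{le:table}
  \begin{enumerate}[(i)]
  \item Every pair $x\bowtie y$ has a table.
  \item If $x\smile y$, $x$ has $\sigma$ and $y$ has $\tau$, then
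    $\sigma=\tau$.
  \item Let a node $x$ of either component have $\tau=(\tau_0,\tau_1)$,
    and let $x'\in N(x,\gamma)$. Then $\val(x')=\tau(\gamma)$. If this
    value is empty, then for each $\gamma'$ some node in $N(x',\gamma')$
    has $\tau_{\gamma\gamma'}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Let $\mathcal N$ be the set of pairs $x\bowtie y$ without a table.
  Such a pair has empty values, and there is a $\gamma$ for which no pair
  in $N(x,\gamma)\times N(y,\gamma)$ has a table. Each of the latter
  pairs is in $\mathcal N$ or refines a member of $\All(q_=)$.

  Extend the largest modal refinement by relating, for every
  $(x,y)\in\mathcal N$, the state $x\pc y$ to
  $\pass_{q_=,\gamma,\gamma}$, and the composition of the two fixed
  $\gamma$-branches to the target of its must transition. The result is
  again a modal refinement. This contradicts $x\bowtie y$ unless
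  $\mathcal N$ is empty.

  (ii) We use induction on the smaller of the two heights, which by
  symmetry we take to be that of $\sigma$. Since $\val(x)=\val(y)$,
  either both tables are the same leaf or neither is a leaf. In the
  second case fix $\gamma$. By~\eqref{eq:some} and (i), some pair
  $x'\bowtie y'$ in $N(x,\gamma)\times N(y,\gamma)$ has a table $\pi$.

  By~\eqref{eq:dagger}, $x'\smile z$ for a node $z$ which has
  $\sigma_\gamma$, so $\pi=\sigma_\gamma$ by the induction hypothesis.
  Likewise $z'\smile y'$ for a node $z'$ which has $\tau_\gamma$. As $y'$
  has $\pi=\sigma_\gamma$, the induction hypothesis applies again and
  gives $\tau_\gamma=\sigma_\gamma$.

  (iii) By symmetry let $x$ be a node of $X$. By~\eqref{eq:dagger},
  $x'\smile z$ for a node $z$ which has $\tau_\gamma$, whence
  $\val(x')=\tau(\gamma)$. If this value is empty, then
  by~\eqref{eq:some} and (i) some pair $x''\bowtie z'$ in
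  $N(x',\gamma')\times N(z,\gamma')$ has a table $\pi$.
  Applying~\eqref{eq:dagger} to $z$ shows that $z'$ is $\smile$-related
  to a node which has $\tau_{\gamma\gamma'}$. By (ii),
  $\pi=\tau_{\gamma\gamma'}$. \qed
\end{proof}

Part (iii) says that after an arbitrary choice of successor, one further
choice restores the table. This makes look-ups reliable.

\begin{lemma}
  \label{le:steer}
  Let $x$ have $\sigma$ and $y$ have $\tau$, and let $u$, $v$ be
  positions of equal length in $\sigma$ and $\tau$. If
  $(\sigma(u),\tau(v))\in\Bad(\delta(q,u,v))$, then $x\pc y$ refines a
  member of $\Plain(q)$.
\end{lemma}

\begin{proof}
  We use induction on $|u|$. If $u$ is empty, then $x\pc y$ refines
  $\see(\sigma(u),\tau(v))$. Otherwise let $\alpha$, $\beta$ be the first
  letters of $u$, $v$, and let $q'=\delta(q,\alpha,\beta)$. Both nodes
  have the empty value. To see that $x\pc y$ refines
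  $\pass_{q,\alpha,\beta}$, it suffices to show that $x'\pc y'$ refines a
  member of $\All(q')$ for all $x'\in N(x,\alpha)$ and
  $y'\in N(y,\beta)$.

  If $|u|=1$, then $(\val(x'),\val(y'))\in\Bad(q')$ by
  Lemma~\ref{le:table}(iii). If $|u|\ge2$, let $\alpha'$, $\beta'$ be the
  second letters. By the same lemma, $x'$ and $y'$ have the empty value,
  some $x''\in N(x',\alpha')$ has $\sigma_{\alpha\alpha'}$, and some
  $y''\in N(y',\beta')$ has $\tau_{\beta\beta'}$. By induction,
  $x''\pc y''$ refines some $\phi\in\Plain(\delta(q',\alpha',\beta'))$.
  Hence $x'\pc y'$ refines $\take_{q',\alpha',\beta',\phi}$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:mts}]
  If $\mathcal M$ halts, the inclusion fails by Lemma~\ref{le:mts1}.
  Conversely, suppose that $X\pc Y\notin\sem S$. Then the initial states
  have $b$-successors $x$, $y$ such that $x\pc y$ refines no member of
  $\All(q_0)\cup\All(q_=)$. So $x\bowtie y$, and both nodes have a common
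  table $\tau$. By Lemma~\ref{le:steer}, no positions $u$, $v$ of equal
  length satisfy $(\tau(u),\tau(v))\in\Bad(\delta(q_0,u,v))$.

  In particular no leaf has the same depth as an inner position, so the
  leaves are all words of some length $n$. By (a)--(c), the set of leaves
  with marked values contains $0^n$, lies in the domain of $E$, and is
  closed under $E$. Hence there is an infinite $E$-path, and $\mathcal M$
  halts. The inclusion thus holds exactly for the machines which do not
  halt. \qed
\end{proof}

\begin{corollary}
  Consider a specification theory for bisimilarity into which finite MTS
  can be translated effectively. If it has exact quotient, then
  satisfaction is undecidable. If a least specification containing
  $\sem S\pc\sem T$ can be computed from $S$ and $T$, in particular if it
  has exact composition, then thorough refinement is undecidable.
\end{corollary}

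\begin{proof}
  The inclusion of Theorem~\ref{th:mts} holds if and only if
  $\one\in(\sem S/\sem{S_2})/\sem{S_1}$. It also holds if and only if the
  least specification containing $\sem{S_1}\pc\sem{S_2}$ thoroughly
  refines $S$. \qed
\end{proof}

\section{Local Specifications}
\label{se:local}

Both reductions compare long records of nondeterministic choices. We now
build a theory which may inspect the whole sequence of actions leading to
a state, and a bounded part of the behavior of that state, but not the
choices made on the way.

Let $\Ty_0=\{*\}$ and $\Ty_{k+1}=2^{\Sigma\times\Ty_k}$. The
\emph{$k$-type} of a state is given by $\tp_0(x)=*$ and
\[
  \tp_{k+1}(x)=\{(a,\tp_k(x'))\mid x\tto a x'\}.
\]
It determines the types of lower order. Setting $*\cdot*=*$ and
\[
  \sigma\cdot\tau=\{(a,\sigma'\cdot\tau')\mid
  (a,\sigma')\in\sigma,\ (a,\tau')\in\tau\},
\]
we have $\tp_k(x\pc y)=\tp_k(x)\cdot\tp_k(y)$.

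The \emph{$k$-profile} $\pr_k(X)$ labels each $w\in\Sigma^*$ with the set
of $k$-types of the states which $X$ reaches by $w$. The states which
$X\pc Y$ reaches by $w$ are all pairs of states reached by $w$. Hence
\begin{equation}
  \label{eq:hom}
  \pr_k(X\pc Y)=\pr_k(X)\cdot\pr_k(Y),
\end{equation}
where sets of types are multiplied elementwise, separately at each $w$.

A set of labelings of the tree $\Sigma^*$ over a finite alphabet is
\emph{regular} if it is definable in monadic second-order logic with one
successor for each action. Regular sets are effectively closed under
Boolean operations and quantification over labelings, and by Rabin's
theorem~\cite{Rab69} their emptiness is decidable.

\begin{definition}
  A \emph{local specification} is a pair $(k,L)$, where $L$ is a regular
  set of maps $\Sigma^*\to2^{\Ty_k}$, given by a formula. It denotes
  $\{X\mid\pr_k(X)\in L\}$.
\end{definition}

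\begin{lemma}
  \label{le:prof}
  For every finite MTS $S$ and every $k$, the set $\pr_k(\sem S)$ is
  effectively regular.
\end{lemma}

\begin{proof}
  A \emph{color} is a pair $(\tau,A)$ of a $k$-type and a set of states
  of $S$. Call an implementation \emph{layered} if its states are pairs
  $(w,c)$ of a word and a color, its initial state has $w=\varepsilon$,
  every $a$-transition leads from layer $w$ to layer $wa$, and all states
  are reachable. It is described by a labeling of $\Sigma^*$ over a
  finite alphabet, which lists the states and outgoing transitions of
  each layer.

  Call it \emph{faithful} if every state $(w,(\tau,A))$ has $k$-type
  $\tau$, and if relating every such state to the members of $A$ gives a
  modal refinement which relates the initial states. These conditions
  involve only boundedly many consecutive layers, so the faithful
  descriptions form a regular set. Each describes a member of $\sem S$,
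  whose profile can be read off layer by layer.

  It remains to see that the profile of every $X\in\sem S$ arises in this
  way. Color each state $x$ by its $k$-type and the set of states it
  refines. Take a state $(w,c)$ whenever $w$ leads to a state of color
  $c$. Put $(w,c)\tto a(wa,c')$ whenever one of these states has an
  $a$-successor of color $c'$. By induction on $j\le k$, the state
  $(w,c)$ has the common $j$-type of the states it represents.

  Let $c=(\tau,A)$ and $s\in A$, so that all these states refine $s$.
  Every transition of $(w,c)$ comes from one of them, and is therefore
  matched by a may transition of $s$. Every must transition of $s$ is
  matched by any one of them, and therefore by $(w,c)$. Thus the layered
  implementation is faithful, and its profile is that of $X$. \qed
\end{proof}

The next lemma is a form of a standard observation, see~\cite{JKM01}.

\begin{lemma}
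  \label{le:char}
  If $P$ has $k$ states, then $X\sim P$ if and only if
  $\pr_k(X)=\pr_k(P)$.
\end{lemma}

\begin{proof}
  Bisimilar implementations have equal profiles. For the converse, note
  that the partitions of $P$ by $j$-types stabilize after at most $k-1$
  refinements. So states of $P$ with equal $(k-1)$-types have equal
  $k$-types.

  Relate a reachable state $x$ of $X$ to a state $p$ of $P$ if their
  $k$-types agree. The initial states are related. A transition of either
  of two related states is matched by the other, leading to states $x'$,
  $p'$ with equal $(k-1)$-types. As the profiles agree, $x'$ has the
  $k$-type of some state $p''$ of $P$. Then $p'$ and $p''$ have equal
  $(k-1)$-types and hence equal $k$-types, so $x'$ is related to $p'$.
  The relation is a bisimulation. \qed
\end{proof}

\begin{theorem}
  \label{th:local}
  Local specifications form a decidable specification theory for
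  bisimilarity. It is effectively closed under intersection, union and
  complement, has exact quotient, and contains all finite deterministic
  MTS and all Hennessy-Milner formulas. Moreover, $\sem S/\sem T$ is
  effectively local whenever $S$ is local and $T$ is any finite MTS.
\end{theorem}

\begin{proof}
  The profile of a finite implementation is computed by a subset
  automaton, so it forms a regular singleton. Lemma~\ref{le:char} then
  gives a description of its bisimilarity class.

  Since $\pr_k$ is obtained from $\pr_{k+1}$ by relabeling, any two local
  specifications can be given the same $k$. The Boolean operations are
  then those of regular sets. The set $\Pi_k=\pr_k(\sem\top)$ of all
  profiles is regular by Lemma~\ref{le:prof}. Thorough refinement of
  $(k,L')$ by $(k,L)$ is the decidable condition
  $L\cap\Pi_k\subseteq L'$.

  Let $S=(k,L)$ and $K=\pr_k(\sem T)$. The set $K$ is regular: it equals
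  $L'\cap\Pi_k$ if $T=(k,L')$, and Lemma~\ref{le:prof} applies if $T$ is
  an MTS. By~\eqref{eq:hom}, $\sem S/\sem T$ is denoted by
  \[
    \big(k,\ \{t\mid t\cdot t'\in L\text{ for all }t'\in K\}\big),
  \]
  and this set is regular.

  A Hennessy-Milner formula of depth $k$ is a condition on the label of
  the root. In a deterministic MTS, each word $w$ leads along may
  transitions to at most one state. Refinement says that every ready set
  reached by $w$ lies between the must and the may actions of that state.
  This is a regular condition on the $1$-profile. \qed
\end{proof}

Consequently, $\sem{S_1}\pc\cdots\pc\sem{S_n}\subseteq\sem S$ is
decidable for arbitrary finite MTS $S_i$ and local $S$: divide $S$ by
each $S_i$ in turn and test whether $\one$ satisfies the result. By
Theorem~\ref{th:nogo}, exact composition cannot be added to this theory.
Under coarser semantics it can.

\begin{theorem}
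  \label{th:coarse}
  For each of trace, failure, readiness and simulation equivalence there
  is a decidable specification theory with intersection, exact
  composition and exact quotient. For the first three it can also be
  closed under complement.
\end{theorem}

\begin{proof}
  The $1$-profile lists the ready sets reached by each word. So for each
  of the first three semantics there is a relabeling $\pi$ such that
  $X\approx Y$ if and only if $\pi\pr_1(X)=\pi\pr_1(Y)$. Let
  specifications be regular sets $L$, denoting
  $\{X\mid\pi\pr_1(X)\in L\}$. Descriptions of finite implementations,
  Boolean operations and decidability are obtained as before. With $t$
  and $t'$ ranging over $\Pi_1$, the exact composition and quotient of
  $L$ and $L'$ are the regular sets
  \begin{gather*}
    \{\pi(t\cdot t')\mid\pi t\in L,\ \pi t'\in L'\},\\
    \{\pi t\mid\pi(t\cdot t')\in L\text{ whenever }\pi t'\in L'\}.
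  \end{gather*}
  The condition in the second set depends only on $\pi t$ because
  $\approx$ is a congruence.

  Under the simulation preorder $\sqsubseteq$, implementations form a
  distributive lattice with join $+$ and meet $\pc$. Let specifications
  be intervals $[A,B]=\{X\mid A\sqsubseteq X\sqsubseteq B\}$ with finite
  $A$, $B$. Emptiness and inclusion of intervals reduce to simulation
  tests, and the class of $P$ is $[P,P]$. Operations with an empty
  argument are trivial, so consider nonempty $[A_1,B_1]$ and $[A_2,B_2]$.

  Their intersection is $[A_1+A_2,B_1\pc B_2]$. Their composition is
  $[A_1\pc A_2,B_1\pc B_2]$: by distributivity, any $Z$ in this interval
  is equivalent to the composition of the two implementations
  $(Z+A_i)\pc B_i\in[A_i,B_i]$.

  Finally, $X$ lies in their quotient if and only if
  $A_1\sqsubseteq X\pc A_2$ and $X\pc B_2\sqsubseteq B_1$. Let $H$ have
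  as states the relations $\rho\subseteq B_2\times B_1$, starting from
  the singleton containing the pair of initial states. Put
  $\rho\tto a\rho'$ if for all $(p,q)\in\rho$ and $p\tto a p'$ there is
  $q\tto a q'$ with $(p',q')\in\rho'$. Both
  \begin{gather*}
    \{(x\pc p,q)\mid x\sqsubseteq\rho\text{ and }(p,q)\in\rho
    \text{ for some }\rho\},\\
    \{(x,\rho)\mid x\pc p\sqsubseteq q\text{ for all }(p,q)\in\rho\}
  \end{gather*}
  are simulations, so $X\pc B_2\sqsubseteq B_1$ if and only if
  $X\sqsubseteq H$. The quotient is therefore $[A_1,H]$ if
  $A_1\sqsubseteq A_2$, and empty otherwise. \qed
\end{proof}

\section{Exact Operations in the Quantitative Setting}
\label{se:quant}

Let transitions of implementations now carry an action and a weight in
$\{0,\dots,m\}$. Composition synchronizes actions and combines weights
$i$, $j$ into $\min(i+j,m)$. A \emph{weighted} MTS (WMTS) carries
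intervals of weights, and refinement requires weights to lie in the
matching intervals~\cite{WMTS}. Types are defined as before, with weights
included in the labels.

Fix a rational discounting factor $0<\lambda<1$ and a \emph{cap}
$\kappa>0$. Let $d$ be the least solution of
\begin{align*}
  d(x,y)&=\min\big(\kappa,\max(\vec d(x,y),\vec d(y,x))\big),\\
  \vec d(x,y)&=\max_{x\tto{a,i}x'}\ \min_{y\tto{a,j}y'}
  \big(|i-j|+\lambda d(x',y')\big),
\end{align*}
where $\max\emptyset=0$ and $\min\emptyset=\infty$. For a set
$\mathcal A$, write $d(X,\mathcal A)=\inf_{Y\in\mathcal A}d(X,Y)$. The
extent to which a design can violate its requirement is
\[
  \Delta(S_1,S_2,S)=\sup\big\{d(X_1\pc X_2,\sem S)\bigm|
  X_1\in\sem{S_1},\ X_2\in\sem{S_2}\big\}.
\]

For $\kappa=\infty$, $d$ is the implementation distance of~\cite{WMTS}.
Implementations with zero weights are then bisimilar or infinitely far
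apart. Giving all transitions in Theorem~\ref{th:mts} the interval
$[0,0]$ shows that it is undecidable whether $\Delta$ is $0$ or $\infty$,
so that $\Delta$ cannot be approximated. From now on $\kappa$ is finite
and rational. Then discrete mismatches are discounted as well.

\begin{lemma}
  \label{le:dist}
  The function $d$ is a pseudometric with
  $d(X\pc Z,Y\pc Z)\le d(X,Y)$. If $\tp_k(X)=\tp_k(Y)$, then
  $d(X,Y)\le\lambda^k\kappa$.
\end{lemma}

\begin{proof}
  The equations define a contraction, so $d$ is the uniform limit of its
  iterates starting from $0$. Each iterate is symmetric and vanishes on
  the diagonal. It also inherits the triangle inequality and the
  inequality for composition from the previous iterate. Indeed, these are
  trivial if the larger side is at least $\kappa$. Otherwise every
  transition has a match; matches can be chained, and combining two
  weights with a common weight does not increase their difference. The
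  last claim follows by induction on $k$. \qed
\end{proof}

A quantitative specification will assign to each implementation a cost in
$[0,\kappa]$. Write $r\mathbin{\dot-}r'=\max(r-r',0)$.

\begin{definition}
  \emph{Cost specifications} are the terms built from finite WMTS $S$
  using $\wedge$, $\vee$, $\pc$ and $/$, with the semantics
  \begin{align*}
    S(X)&=d(X,\sem S),\qquad
    \phi\wedge\psi=\max(\phi,\psi),\qquad
    \phi\vee\psi=\min(\phi,\psi),\\
    (\phi\pc\psi)(X)&=\inf_{Y,Z}\min\big(\kappa,\,
    \phi(Y)+\psi(Z)+d(X,Y\pc Z)\big),\\
    (\phi/\psi)(X)&=\sup_Y\big(\phi(X\pc Y)\mathbin{\dot-}\psi(Y)\big).
  \end{align*}
  Their \emph{refinement distance} is
  $d_t(\phi,\psi)=\sup_X\big(\psi(X)\mathbin{\dot-}\phi(X)\big)$.
\end{definition}

\begin{theorem}
  \label{th:quant}
  \begin{enumerate}[(i)]
  \item For WMTS, $d_t(S,T)=\sup_{X\in\sem S}d(X,\sem T)$ is the thorough
    refinement distance, and composition and quotient are exact:
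    \[
      (S\pc T)(X)=d(X,\sem S\pc\sem T),\qquad
      (S/T)(X)=\sup_{Y\in\sem T}d(X\pc Y,\sem S).
    \]
    Moreover, $d_t(S_1\pc S_2,S)=\Delta(S_1,S_2,S)$.
  \item For all cost specifications,
    \begin{align*}
      d_t(\phi,\psi_1\wedge\psi_2)
      &=\max\big(d_t(\phi,\psi_1),d_t(\phi,\psi_2)\big),\\
      d_t(\phi\pc\psi,\xi)&=d_t(\phi,\xi/\psi),\\
      d_t(\phi_1\pc\phi_2,\psi_1\pc\psi_2)
      &\le d_t(\phi_1,\psi_1)+d_t(\phi_2,\psi_2).
    \end{align*}
  \item Given $\phi$, $\psi$ and a rational $\epsilon>0$, one can compute
    $d_t(\phi,\psi)$ up to $\epsilon$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Lemma~\ref{le:dist} and structural induction, every cost
  specification is nonexpansive: $|\phi(X)-\phi(Y)|\le d(X,Y)$.

  (i) For every nonexpansive $\theta\ge0$ and nonempty set $\mathcal A$,
  \[
    \sup_Y\big(\theta(Y)\mathbin{\dot-}d(Y,\mathcal A)\big)
    =\sup_{Y\in\mathcal A}\theta(Y).
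  \]
  This gives the formulas for $d_t(S,T)$ and $S/T$. The formula for
  $S\pc T$ follows from
  $d(X,Y'\pc Z')\le d(Y,Y')+d(Z,Z')+d(X,Y\pc Z)$, and in turn gives the
  one for $\Delta$.

  (ii) The first law is immediate. In the second, both sides equal
  \[
    \sup_{Y,Z}\big(\xi(Y\pc Z)\mathbin{\dot-}(\phi(Y)+\psi(Z))\big),
  \]
  because $\xi$ is nonexpansive and bounded by $\kappa$. The third
  follows by inserting $\psi_i\le\phi_i+d_t(\phi_i,\psi_i)$ into the
  definition of composition.

  (iii) The set $A_k(s)$ of $k$-types of implementations of a WMTS state
  $s$ is computable. Every state has an implementation, so
  $A_0(s)=\Ty_0$. Say that a transition of $s$ with action $a$, interval
  $I$ and target $s'$ \emph{covers} $((a,i),\sigma)$ if $i\in I$ and
  $\sigma\in A_k(s')$. Then $\tau\in A_{k+1}(s)$ if and only if every
  element of $\tau$ is covered by a may transition, and every must
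  transition covers an element of $\tau$. For sufficiency, provide one
  successor for each pair of a transition and an element which it covers.

  Regard $\Ty_k$ as a finite set of trees. It is closed under composition
  up to bisimilarity, $d$ is rational and computable on it, and every
  implementation is within $\eta=\lambda^k\kappa$ of its type. Evaluate
  all subterms on $\Ty_k$, replacing each $\sem S$ by its set of
  $k$-types and restricting all suprema and infima to $\Ty_k$. By
  nonexpansiveness this adds an error of at most $\eta$ at a WMTS,
  $4\eta$ at a composition, and $2\eta$ at a quotient and in $d_t$.
  Errors of subterms add up, so for terms of total size $n$ the error is
  at most $(4n+2)\lambda^k\kappa$. Choose $k$ accordingly. \qed
\end{proof}

Approximation cannot be improved to exact comparison. The counterexample
in Lemma~\ref{le:mts1} fails to refine $S$ within a bounded number of
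steps, so it has positive distance from $\sem S$. Hence it is undecidable
whether $\Delta=0$.

There is no conflict with the theorem of~\cite{WMTS} that no conjunction
operator on WMTS is a quantitative greatest lower bound. The cost
$\phi\wedge\psi$ remembers how far an implementation is from each
conjunct, and is in general not the distance to any set of
implementations.

\section{Conclusion and Further Work}

The loss of information in the composition of modal specifications is
unavoidable. For bisimilarity, no effective theory has both an exact
composition and an exact quotient, and no decidable extension of modal
transition systems has either. Complete compositional reasoning becomes
possible by restricting global requirements to local ones, by coarsening
the semantics, or by computing discounted distances to a chosen
precision.

Several questions remain. Failure-trace and possible-futures equivalence
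are covered by neither Theorem~\ref{th:nogo} nor
Theorem~\ref{th:coarse}. Theorem~\ref{th:quant} is limited to bounded
weights and does not address determinization. The procedures behind
Theorems~\ref{th:local} and~\ref{th:quant} are non-elementary, and it
would be useful to find fragments which keep an exact quotient at a lower
cost.

\end{document}
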